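\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\title[Improved Sobolev embeddings via finite differences]
{Improved Sobolev embeddings for fractional Sobolev spaces via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35; Secondary 26D10, 42B35}
\keywords{Refined Sobolev inequalities, fractional Sobolev spaces, Morrey spaces, finite differences.}

\begin{document}

\begin{abstract}
We give a short proof of the Palatucci--Pisante refinement of the Sobolev embedding of $\dot H^s(\R^N)$ by a Morrey norm, for all $0<s<N/2$ and in the whole range of the parameters. We average one finite difference over a ball, choose the radius, and apply Plancherel's theorem. No Riesz potential, maximal function, Besov space or frequency decomposition is used, and the Sobolev inequality itself is not assumed. The companion inequality in $\dot W^{1,p}$, $1\le p<N$, is recovered by a similar average.
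\end{abstract}

\maketitle

\section{Introduction}

Critical Sobolev embeddings are invariant under translations and dilations, and therefore they are not compact. A common way to deal with this in variational problems is to sharpen the embedding by means of a weaker norm, which detects where and at which scale a function concentrates. This note concerns the refinement by Morrey norms, and its purpose is to show how little is needed to prove it.

Let $N\ge1$, $0<s<N/2$ and $2^\ast=2N/(N-2s)$. The Sobolev inequality in the homogeneous space\footnote{Definitions and normalizations are collected in Section~\ref{sec_spaces}.} $\dot H^s(\R^N)$ reads
\begin{equation}\label{eq_sobolev}
\|u\|_{L^{2^\ast}}\le C\|u\|_{\dot H^s}.
\end{equation}
G\'erard, Meyer \& Oru \cite{GMO97} improved it to
\begin{equation}\label{eq_gmo}
\|u\|_{L^{2^\ast}}\le C\|u\|_{\dot H^s}^{2/2^\ast}\,\|u\|_{\dot B^{s-N/2}_{\infty,\infty}}^{1-2/2^\ast},
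\end{equation}
where the last factor is a Besov norm of negative order. Later, Palatucci \& Pisante proved the following version, in terms of the Morrey spaces $\LL^{r,\gamma}$. From it they derived the compactness, up to symmetries, of optimizing sequences for \eqref{eq_sobolev}, and a new proof of G\'erard's profile decomposition \cite{Ger98}.

\begin{thm}[{\cite[Theorem 1.1]{PP14}}]\label{thm_main}
Let $0<s<N/2$. There is a constant $C=C(N,s)$ such that
\begin{equation}\label{eq_improved}
\|u\|_{L^{2^\ast}}\le C\,\|u\|_{\dot H^s}^{\theta}\,\|u\|_{\LL^{r,r(N-2s)/2}}^{1-\theta}
\end{equation}
whenever $u\in\dot H^s(\R^N)$, $\,2/2^\ast\le\theta<1$ and $1\le r<2^\ast$.
\end{thm}

We know of three earlier proofs. The first one in \cite{PP14} rests on the weighted estimates for Riesz potentials of Sawyer \& Wheeden \cite{SW92}, and in general it covers only part of the range of $\theta$.

The second one in \cite{PP14} combines \eqref{eq_gmo} with an embedding of Morrey spaces into Besov spaces. The shortest proof of \eqref{eq_gmo} known to us is that of \cite[Theorem 1.43]{BCD11} and \cite[Lecture 1]{Fra23}. It writes the $L^{2^\ast}$ norm through the distribution function, splits $u$ into low and high frequencies at a threshold depending on the level, and applies the Chebyshev inequality and Plancherel's theorem. To reach \eqref{eq_improved}, one must then bound the low frequency part by the Morrey norm, summing the tails of a convolution kernel as in \cite[Lemma 3.4]{PP14}.

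The third proof, due to Van Schaftingen \cite{VS14}, is the closest to ours. He bounds $|u(x)|$ by a mean of $|u|$ plus a potential of the derivatives of $u$, using a Sobolev integral representation, and optimizes the radius in the manner of Hedberg \cite{Hed72}. Integer orders then require the Hardy--Littlewood maximal theorem. Noninteger orders require a second representation formula and the Gagliardo seminorm of the highest derivatives. As noted at the end of \cite{VS14}, this method recovers an unpublished proof by Brezis of the fractional Sobolev embedding, which consists in averaging $|u(x)|\le|u(x)-u(y)|+|u(y)|$ over $y$ in a ball.

\vspace{1mm}

Our observation is that Brezis's averaging proves Theorem~\ref{thm_main} for all orders at once, if $u(x)-u(y)$ is replaced by a difference of order $k>s$,
\begin{equation}\label{def_diff}
\Delta_h^ku(x):=u(x)+\sum_{j=1}^k(-1)^j\binom kj u(x+jh).
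\end{equation}
Indeed, as $h$ runs over a ball centered at the origin, each point $x+jh$ runs over a ball centered at $x$. Thus the Morrey norm controls the mean of every term of the sum, just by its definition. The left-hand side is controlled by the $\dot H^s$ norm through Plancherel's theorem. In this way the definition \eqref{def_diff} takes the place of the representation formulas, no derivative of $u$ appears, and integer values of $s$ play no special role.

For $0<s<1$ and $k=1$ this is Brezis's argument with a Morrey norm, and it is implicit in \cite{VS14}. The description of $\dot H^s$ by higher differences is classical as well (see, e.g., \cite{Tri83}). What we add is the combination of the two, which we have not seen in the literature. We do not obtain the stronger inequality \eqref{eq_gmo}, because we make essential use of the absolute value inside the Morrey norm.

\vspace{1mm}

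The same paper of Palatucci \& Pisante contains a counterpart for the gradient.

\begin{thm}[{\cite[Theorem 1.2]{PP14}}]\label{thm_grad}
Let $1\le p<N$ and $p^\ast=Np/(N-p)$. There is a constant $C=C(N,p)$ such that
$$
\|u\|_{L^{p^\ast}}\le C\,\|\nabla u\|_{L^p}^{\theta}\,\|u\|_{\LL^{r,r(N-p)/p}}^{1-\theta}
$$
whenever $u\in\dot W^{1,p}(\R^N)$, $\,p/p^\ast\le\theta<1$ and $1\le r<p^\ast$.
\end{thm}

In \cite{PP14} the full range is deduced from a Besov refinement due to Ledoux \cite{Led03}. For completeness we include a direct proof, in which the average is applied to truncations of $u$. Here we claim no novelty of method: the truncations are Maz'ya's \cite{Maz11}, and their use together with averaging operators comes from \cite{BCLS95,Led03}.

\vspace{1mm}

Section~\ref{sec_spaces} introduces the spaces and the two elementary facts about them that we need. Both theorems are proved in Section~\ref{sec_improved}.

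\section{The function spaces}\label{sec_spaces}

All functions are real valued. We write $B_R(x)$ for the open ball of center $x$ and radius $R$, and we set $B_R=B_R(0)$ and $\omega_N=|B_1|$. The symbol $\fint$ denotes a mean value, and the Fourier transform is normalized so as to be unitary on $L^2$.

\subsection{Fractional Sobolev spaces}
The space $\dot H^s(\R^N)$ is the completion of $C_0^\infty(\R^N)$ for the norm
$$
\|u\|_{\dot H^s}^2=\int_{\R^N}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi ,
$$
and $\dot W^{1,p}(\R^N)$ is the completion for the norm $\|\nabla u\|_{L^p}$.

Let $k:=\lfloor s\rfloor+1$, and for $u\in C_0^\infty(\R^N)$ define
$$
G(x):=\left(\int_{\R^N}\frac{|\Delta_h^ku(x)|^2}{|h|^{N+2s}}\,dh\right)^{1/2}.
$$
The Fourier transform of $\Delta_h^ku$ is $(1-e^{ih\cdot\xi})^k\hat u(\xi)$. Hence, by the theorems of Tonelli and Plancherel,
\begin{equation}\label{eq_plancherel}
\int_{\R^N}G^2\,dx
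=\int_{\R^N}|\hat u(\xi)|^2\int_{\R^N}\frac{|1-e^{ih\cdot\xi}|^{2k}}{|h|^{N+2s}}\,dh\,d\xi
=\kappa\,\|u\|_{\dot H^s}^2 .
\end{equation}
In the last step we rotated and rescaled $h$. The constant
$$
\kappa=\kappa(N,s):=\int_{\R^N}\frac{|1-e^{ih_1}|^{2k}}{|h|^{N+2s}}\,dh
$$
is finite because $|1-e^{ih_1}|\le\min\{2,|h|\}$ and $0<s<k$.

\subsection{Morrey spaces}
For $r\ge1$ and $0\le\gamma\le N$, the norm of $\LL^{r,\gamma}$ is given by
$$
\|u\|_{\LL^{r,\gamma}}^r:=\sup_{x\in\R^N,\ R>0}R^{\gamma}\fint_{B_R(x)}|u|^r\,dy .
$$
If $1\le r\le q<\infty$ and $\alpha=N/q$, then H\"older's inequality on each ball gives
\begin{equation}\label{eq_holder}
\|u\|_{\LL^{1,\alpha}}\le\|u\|_{\LL^{r,r\alpha}}\le\omega_N^{-1/q}\,\|u\|_{L^q}.
\end{equation}

\section{Improved Sobolev inequalities}\label{sec_improved}

\subsection{Refinement via finite differences}
In this subsection $\alpha:=(N-2s)/2$, so that
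$$
\alpha=\frac N{2^\ast}\qquad\text{and}\qquad\frac{2s}{\alpha}=2^\ast-2 .
$$
Theorem~\ref{thm_main} is the integrated form of the next pointwise estimate.

\begin{lemma}\label{lem_pointwise}
Let $u\in C_0^\infty(\R^N)$ and $M:=\|u\|_{\LL^{1,\alpha}}$. Then, for every $x\in\R^N$,
\begin{equation}\label{eq_pointwise}
|u(x)|^{2^\ast}\le\frac4{\omega_N}\,\big(2^{k+1}M\big)^{2^\ast-2}\,G(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u(x)\ne0$, and then $0<M<\infty$. Averaging \eqref{def_diff} over $h\in B_R$, we get
$$
|u(x)|\le\fint_{B_R}|\Delta_h^ku(x)|\,dh+\sum_{j=1}^k\binom kj\fint_{B_{jR}(x)}|u|\,dy .
$$
The first mean is at most $\omega_N^{-1/2}R^sG(x)$, by the Cauchy--Schwarz inequality and since $R^{-N}\le R^{2s}|h|^{-N-2s}$ on $B_R$. Each of the other means is at most $M(jR)^{-\alpha}\le MR^{-\alpha}$. Therefore
\begin{equation}\label{eq_radius}
|u(x)|\le\omega_N^{-1/2}R^sG(x)+2^kMR^{-\alpha}.
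\end{equation}
Choose $R$ so that the last term equals $|u(x)|/2$, that is, $R^\alpha=2^{k+1}M/|u(x)|$. Then
$$
|u(x)|^2\le\frac4{\omega_N}\,R^{2s}G(x)^2
=\frac4{\omega_N}\left(\frac{2^{k+1}M}{|u(x)|}\right)^{2^\ast-2}G(x)^2 ,
$$
which is \eqref{eq_pointwise}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
Let $u\in C_0^\infty(\R^N)$. Integrating \eqref{eq_pointwise} and using \eqref{eq_plancherel}, we obtain
\begin{equation}\label{eq_endpoint}
\|u\|_{L^{2^\ast}}^{2^\ast}\le C(N,s)\,\|u\|_{\dot H^s}^2\,\|u\|_{\LL^{1,\alpha}}^{2^\ast-2}.
\end{equation}
This is \eqref{eq_improved} for $r=1$ and $\theta=2/2^\ast$.

The other cases follow from \eqref{eq_holder} with $q=2^\ast$. Bounding the Morrey norm in \eqref{eq_endpoint} by $\omega_N^{-1/2^\ast}\|u\|_{L^{2^\ast}}$ and dividing gives \eqref{eq_sobolev}, which is the case $\theta=1$. Every intermediate $\theta$ is a weighted geometric mean of these two cases, and so it holds with the larger of their two constants. Passing from $r=1$ to $r>1$ can only increase the right-hand side. Thus $C$ depends on neither $\theta$ nor $r$.

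Finally, by \eqref{eq_sobolev} and \eqref{eq_holder}, all the norms in \eqref{eq_improved} are continuous with respect to the $\dot H^s$ norm. Hence the inequality extends to $\dot H^s(\R^N)$ by density.
\end{proof}

\begin{rem}
The same proof gives \eqref{eq_improved} for $0<r<1$, with a constant that depends also on $r$. Let $M=\|u\|_{\LL^{r,r\alpha}}$, defined by the same formula as before. If we use the subadditivity of $t\mapsto t^r$ in \eqref{def_diff} before averaging, then \eqref{eq_radius} becomes
$$
|u(x)|^r\le\big(\omega_N^{-1/2}R^sG(x)\big)^r+2^k\big(MR^{-\alpha}\big)^r .
$$
Choosing $R$ so that the last term equals $|u(x)|^r/2$, we find $|u(x)|^{2^\ast}\le C\,M^{2^\ast-2}G(x)^2$. The rest is unchanged, since the second inequality in \eqref{eq_holder} still holds and $\|\cdot\|_{\LL^{r,r\alpha}}^r$ is subadditive.
\end{rem}

\subsection{Refinement via truncations}
Now let $\alpha:=(N-p)/p$, so that $\alpha=N/p^\ast$ and $p/\alpha=p^\ast-p$.

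\begin{proof}[\bf Proof of Theorem~\ref{thm_grad}]
Let $0\ne u\in C_0^\infty(\R^N)$ and $M:=\|u\|_{\LL^{1,\alpha}}$. Given $t>0$, choose $R$ with $MR^{-\alpha}=t/2$ and set
$$
v:=\min\{(|u|-t)_+,\,t\}.
$$
The function $v$ is Lipschitz, $0\le v\le|u|$, and $|\nabla v|\le|\nabla u|\,\mathbf 1_{\{t<|u|<2t\}}$ almost everywhere. If $|u(x)|\ge2t$, then $v(x)=t$, whereas the mean of $v$ on $B_R(x)$ is at most $t/2$. At such points, by Jensen's inequality,
$$
\Big(\frac t2\Big)^{p}\le\fint_{B_R}|v(x)-v(x+h)|^p\,dh .
$$
We integrate over these points, and use $\|v-v(\cdot+h)\|_{L^p}\le|h|\,\|\nabla v\|_{L^p}$ and $R^p=(2M/t)^{p^\ast-p}$. This gives
$$
\Big(\frac t2\Big)^{p^\ast}\,\big|\{|u|\ge2t\}\big|\le M^{p^\ast-p}\int_{\{t<|u|<2t\}}|\nabla u|^p\,dx .
$$
Integrating with respect to $dt/t$ on $(0,\infty)$, we arrive at
$$
\frac{1}{p^\ast4^{p^\ast}}\,\|u\|_{L^{p^\ast}}^{p^\ast}\le(\log2)\,M^{p^\ast-p}\,\|\nabla u\|_{L^p}^p .
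$$
This is the case $r=1$, $\theta=p/p^\ast$. The other values of $r$ and $\theta$, and the extension to $\dot W^{1,p}(\R^N)$, follow from \eqref{eq_holder} with $q=p^\ast$ exactly as in the proof of Theorem~\ref{thm_main}.
\end{proof}

\end{document}
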